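\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\av}{av}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Many-body derivation of the NLSE with concentrated nonlinearity]{Many-body derivation of the nonlinear Schr\"odinger equation with concentrated nonlinearity in dimensions two and three}
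\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons in $\R^2$ or $\R^3$ in the presence of finitely many static impurities, whose size $\eps$ vanishes as $N\to\infty$. We prove that Bose--Einstein condensation persists and that the condensate obeys the defocusing cubic Schr\"odinger equation with nonlinearity concentrated at the impurities, for all data in the energy space and all times. In two dimensions the repulsion is mediated by the impurities, $\eps$ may vanish at any speed, and the mean-field value of the coupling is shown to be correct exactly when $N\eps^2\log^4\eps\to\infty$. In three dimensions the point nonlinearity is produced by an ordinary translation invariant pair potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Quantum mechanics is linear, so a nonlinear Schr\"odinger (NLS) equation can describe a quantum system only as the limit of a many-body evolution. For the Gross--Pitaevskii equation of a dilute Bose gas this limit is a theorem, both in three dimensions \cite{ESY,P,BOS} and in two \cite{JLP}. Here we address the same question for the NLS equation with \emph{concentrated nonlinearity}, written formally as
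\begin{equation}\label{eq:formal}
i\partial_t\psi_t=\Big(-\Delta+\sum_{a=1}^n\mu_a(\psi_t)\,\delta(x-y_a)\Big)\psi_t .
\end{equation}
It is used as a phenomenological model of charge accumulation in heterostructures, of nonlinear defects in optical media and of localized defects in condensates.

The Cauchy problem for \eqref{eq:formal} was first solved in dimension one \cite{AT} and three \cite{ADFT}. The planar case is due to Carlone, Correggi and Tentarelli \cite{CCT}, whose paper is our starting point; blow-up and standing waves of that model were then analyzed in \cite{ACCT1,ACCT2}. Much less is known about the origin of the equation. It has been obtained as a limit of other \emph{nonlinear} equations in one and three dimensions \cite{CFNT1,CFNT2}. The review \cite[Sect.~7]{T} singles out the derivation from a many-body system with impurities as a missing piece of the theory, and reports no derivation of any kind in the plane. Adami and Lee \cite{AL} have since given a many-body derivation on the line, for bosons that repel each other near an impurity of size $\eps$, under the condition $\eps^{-1}=o(\log N)$. They leave dimensions two and three open.

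We solve the problem in these two dimensions, for the defocusing cubic nonlinearity. Two difficulties have no counterpart in \cite{AL}. First, the limit wave function is unbounded, and not in $H^1$, exactly at the points where the interaction acts. Second, when $\eps$ is small the bosons develop correlations which change the coupling constant, so that the limits $N\to\infty$ and $\eps\to0$ cannot be taken one after the other.

\subsection{The model}

Let $d\in\{2,3\}$ and let $y_1,\dots,y_n\in\R^d$ be distinct. We denote by $G_\lambda$ the Green function of $-\Delta+\lambda$ and set
\[
\Gamma(r):=\tfrac1{2\pi}\log\tfrac1r\quad(d=2),\qquad \Gamma(r):=\tfrac1{4\pi r}\quad(d=3).
\]
For $\alpha\in\R^n$, the point interaction Hamiltonian $H_\alpha$ acts as $-\Delta$ away from the centres, with the boundary conditions $u(x)=q_a\,(\Gamma(|x-y_a|)+\alpha_a)+o(1)$ as $x\to y_a$ (see \cite{AGHH}). Its quadratic form is
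\begin{gather*}
\dom[\F]=\Big\{u=\phi_\lambda+\sum_a q_aG_\lambda(\cdot-y_a)\ \Big|\ \phi_\lambda\in H^1(\R^d),\ q\in\C^n\Big\},\\
\F_\alpha[u]=\|\nabla\phi_\lambda\|^2+\lambda\|\phi_\lambda\|^2-\lambda\|u\|^2+\sum_{a,b}\overline{q_a}\,\Xi_{ab}(\lambda)\,q_b .
\end{gather*}
Here $\lambda>0$ is arbitrary, $\Xi_{ab}(\lambda)=-G_\lambda(y_a-y_b)$ for $a\ne b$, and, with $\gamma_E$ the Euler constant,
\[
\Xi_{aa}(\lambda)=\alpha_a+\tfrac1{2\pi}\big(\log\tfrac{\sqrt\lambda}2+\gamma_E\big)\quad(d=2),\qquad
\Xi_{aa}(\lambda)=\alpha_a+\tfrac{\sqrt\lambda}{4\pi}\quad(d=3).
\]
The numbers $q_a=q_a(u)$ are the \emph{charges} of $u$. The cubic equation is obtained by replacing $\alpha_a$ with $\alpha_a+\beta_a|q_a|^2$:
\begin{equation}\label{eq:nls}
\boxed{\;i\frac{\mathrm d}{\mathrm dt}\scal{\chi}{\psi_t}=\F_\alpha[\chi,\psi_t]+\sum_{a=1}^n\beta_a\,\overline{q_a(\chi)}\,|q_a(\psi_t)|^2q_a(\psi_t),\qquad\forall\chi\in\dom[\F].\;}
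\end{equation}
By a \emph{solution} on an interval $I$ we mean a function $\psi\in C(I;L^2)\cap L^2_{\rm loc}(I;\dom[\F])$, with charges in $L^\infty_{\rm loc}(I)$, that satisfies \eqref{eq:nls} in the sense of distributions. For $d=2$, $n=1$ and $\alpha=0$ this is the problem of \cite{CCT} with power $\sigma=1$, and the solutions constructed there are solutions in this sense. For $d=3$ it is the cubic model of \cite{ADFT}, with an additional linear term $\alpha$.

The microscopic system is described by the Hamiltonian
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N\big(-\Delta_j+V_N(x_j)\big)+\sum_{i<j}W_N(x_i,x_j)
\end{equation}
on symmetric functions in $L^2(\R^{dN})$. The interaction $W_N$ is bounded, symmetric and nonnegative, and is specified below. The impurities have size $\eps=\eps_N\to0$ and generate the potential $V_N=\sum_aV_{N,a}(\cdot-y_a)$, on which we always assume the following.

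\begin{enumerate}
\item[{\bf(V)}] $V_{N,a}$ is radial, supported in $\{|x|\leq\eps\}$, and $-C\eps^{-2}\leq V_{N,a}\leq0$. The equation $(-\Delta+V_{N,a})\vp=0$ has a radial $C^1$ solution $\vp_{N,a}$, positive for $|x|\leq\eps$, with
\[
\vp_{N,a}(x)=\Gamma(|x|)+\alpha_{N,a}\quad\text{for }|x|\geq\eps,\qquad \alpha_{N,a}\to\alpha_a .
\]
\end{enumerate}

\begin{rem}[Examples]
Condition (V) prescribes the scattering length of each impurity. For any $\alpha_a$ it is met by the square well of radius $\eps$ and depth $k^2\eps^{-2}$, where $k$ is the smallest positive root of $kJ_1(k)/J_0(k)=(\log\frac1\eps+2\pi\alpha_a)^{-1}$ if $d=2$, and of $k\cot k=4\pi\alpha_a\eps/(1+4\pi\alpha_a\eps)$ if $d=3$.
\end{rem}

Given normalized symmetric states $\Psi_N$, we denote by $\gamma^{(k)}_{N,t}$ the $k$-particle reduced density matrix of $e^{-itH_N}\Psi_N$, with trace one. We call $(\Psi_N)$ a \emph{condensate in $\psi_0$}, where $\|\psi_0\|=1$, if
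\begin{equation}\label{eq:data}
\lim_{N\to\infty}\scal{\psi_0}{\gamma^{(1)}_{N,0}\psi_0}=1,\qquad
\lim_{K\to\infty}\limsup_{N\to\infty}\|\one(H_N>KN)\Psi_N\|=0 .
\end{equation}
We will see that $H_N\geq-CN$. Hence the second condition holds whenever the energy per particle is bounded.

\subsection{Main results}

\subsubsection{Two dimensions}

As in \cite{AL}, two bosons interact when both are inside the same impurity:
\begin{equation}\label{eq:W2}
W_N(x,x')=\sum_{a=1}^n\frac{\kappa_{N,a}}{\eps^2}\,w_a\Big(\frac{x-y_a}\eps,\frac{x'-y_a}\eps\Big).
\end{equation}
Each $w_a\geq0$ is a nonzero bounded function, symmetric in its two arguments and supported in the unit ball of $\R^4$. The strengths $\kappa_{N,a}>0$ are arbitrary. The relevant quantity is the four-dimensional scattering energy
\begin{equation}\label{eq:b}
\fb(w):=\min_{\omega\in\dot H^1(\R^4)}\int_{\R^4}|\nabla\omega|^2+w\,|1-\omega|^2 .
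\end{equation}

\begin{teo}[Derivation in dimension two]\label{teo:2d}
Let $d=2$, let $W_N$ be given by \eqref{eq:W2}, and assume that
\begin{equation}\label{eq:beta2}
N\eps^2\,\Gamma(\eps)^4\,\fb(\kappa_{N,a}w_a)\longrightarrow\beta_a\in[0,\infty),\qquad a=1,\dots,n.
\end{equation}
Let $\psi_0\in\dom[\F]$ be normalized. Then \eqref{eq:nls} has a unique global solution $\psi_t$ with datum $\psi_0$, and it is bounded in $\dom[\F]$. For every condensate in $\psi_0$, every $k\geq1$ and every $T>0$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\ \sup_{|t|\leq T}\ \Tr\Big|\gamma^{(k)}_{N,t}-|\psi_t\rangle\langle\psi_t|^{\otimes k}\Big|=0 .
\end{equation}
\end{teo}

No relation between $\eps$ and $N$ is assumed besides \eqref{eq:beta2}. We can therefore decide exactly when the mean-field prediction, which replaces $\fb(w)$ with $\int w$, is correct.

\begin{cor}[Sharp range of the mean-field approximation]\label{cor}
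Let $d=2$, $n=1$, $y_1=0$, $\beta_0>0$, and let $w$ be as above with $\int w=1$. Suppose that
\[
W_N(x,x')=\frac{\beta_0}{N\,\Gamma(\eps)^4}\,\frac1{\eps^4}\,w\Big(\frac x\eps,\frac{x'}\eps\Big),\qquad N\eps^2\Gamma(\eps)^4\to L\in[0,\infty].
\]
Then \eqref{eq:main} holds with $\beta=\beta_0$ if $L=\infty$, with $\beta=L\,\fb(\beta_0w/L)\in(0,\beta_0)$ if $0<L<\infty$, and with $\beta=0$ if $L=0$.
\end{cor}

\subsubsection{Three dimensions}

In the plane the singularity $\Gamma$ is locally in $L^4$, which is why the interaction \eqref{eq:W2} is tied to the impurities. In space it is not, and no special interaction is needed. We take
\begin{equation}\label{eq:W3}
W_N(x,x')=w_N(x-x'),
\end{equation}
with $w_N\geq0$ radial, bounded and supported in $\{|x|\leq R_N\}$. Its scattering length $\fa_N$ is defined by the radial solution of $-2\Delta f+w_Nf=0$ with $f(x)=1-\fa_N/|x|$ for $|x|\geq R_N$.

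\begin{teo}[Derivation in dimension three]\label{teo:3d}
Let $d=3$, let $W_N$ be given by \eqref{eq:W3}, and assume that $R_N=o(\eps)$, $\log\frac1\eps=o(N)$ and
\begin{equation}\label{eq:beta3}
8\pi N\fa_N\int_{|x|<1}\vp_{N,a}^4\dd x\longrightarrow\beta_a\in[0,\infty),\qquad a=1,\dots,n.
\end{equation}
Then all the conclusions of Theorem \ref{teo:2d} hold.
\end{teo}

\begin{rem}[Mechanism]
The integral in \eqref{eq:beta3} is of order $\eps^{-1}$, so $N\fa_N=O(\eps)$. The gas is too dilute to have a Gross--Pitaevskii nonlinearity in the bulk, and the interaction survives only where the impurities enhance the density. The role of $\int\vp^4$ for a resonant impurity was noticed in \cite{MYG}, within stationary Gross--Pitaevskii theory.
\end{rem}

\subsubsection{Initial data and scope}

The initial state is not required to carry the correct correlations, nor the correct energy.

\begin{pro}[Factorized data]\label{pro:product}
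Under the assumptions of either theorem, let $u_N\to\psi_0$ in $L^2$ be normalized, with $\scal{u_N}{(-\Delta+V_N)u_N}\leq C$. Then $u_N^{\otimes N}$ is a condensate in $\psi_0$. Such a sequence exists for every normalized $\psi_0\in\dom[\F]$.
\end{pro}

\begin{rem}[Hard cores]
No bound on the height of $W_N$ is assumed. Therefore both theorems extend to hard cores ($\kappa_{N,a}=\infty$, or hard spheres in \eqref{eq:W3}), for condensates with bounded energy per particle. Indeed, by monotone convergence of forms \cite{S}, for each $N$ the core can be replaced with a barrier so high that the evolved state changes by at most $1/N$ for $|t|\leq N$, and $\fb$ or $\fa_N$ by a factor $1+o(1)$.
\end{rem}

\begin{rem}[What is not covered]
The proof uses $W_N\geq0$ in an essential way and says nothing about the focusing equation. It gives no rate of convergence, and we do not treat powers other than the cubic one.
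\end{rem}

\section{Proofs}

The two theorems are proved together, in five steps:
\begin{enumerate}[(i)]
\item in Sect.~\ref{sec:one} we study the one-body operator and prove uniqueness for \eqref{eq:nls};
\item in Sect.~\ref{sec:two} we show that the two-body $T$-matrix, multiplied by $N$, is asymptotically a form in the charges. The specific form of $W_N$ matters only here;
\item in Sect.~\ref{sec:dom} we bound the $N$-body wave function pointwise by a regular function;
\item in Sect.~\ref{sec:limit} we pass to the limit in the BBGKY hierarchy;
\item in Sect.~\ref{sec:end} we identify the limit.
\end{enumerate}

The scheme of an energy cutoff followed by compactness of the hierarchy is that of Erd\H os, Schlein and Yau \cite{ESY}. We replace their higher order energy estimates with step (iii), which rests on the classical fact that a repulsive potential decreases the heat kernel. Correcting observables by a two-body scattering solution, as in step (iv), is in the spirit of \cite{P}. Reading a hierarchy as a Liouville equation, as in step (v), is an idea of \cite{AN,ALR}. The description of point interactions by weighted Dirichlet forms goes back to \cite{AHS}.

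Throughout, $N$ is large, $C$ does not depend on $N$, and $o(1)$ refers to $N\to\infty$. We write $A[u]$ for the quadratic form of an operator $A$, $\av$ for an average, and $B^a_r$ for the ball of centre $y_a$ and radius $r$.

\subsection{Preliminary results}\label{sec:one}

For $r\leq\eps$, the flux of $-\nabla\vp_{N,a}$ through the sphere of radius $r$ is $\int_{|x|<r}|V_{N,a}|\vp_{N,a}$. It increases with $r$ and equals $1$ at $r=\eps$. Hence
\begin{equation}\label{eq:flux}
0\leq-\vp_{N,a}'(r)\leq\min\big\{|\Gamma'(r)|,\ C\eps^{-2}r\,\vp_{N,a}(0)\big\},
\end{equation}
and, integrating, $(1-C\delta^2)\vp_{N,a}(0)\leq\Gamma(\delta\eps)+\alpha_{N,a}$ for all $\delta\in(0,1)$. Thus $\vp_{N,a}$ is comparable to $\Gamma(\eps)$ for $|x|\leq\eps$. If $d=2$ we get more precisely, for every fixed $R$,
\begin{equation}\label{eq:flat}
\vp_{N,a}(x)=(1+o(1))\,\Gamma(\eps)\qquad\text{uniformly for }|x|\leq R\eps .
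\end{equation}

Fix $r_0<\frac14$ such that the balls $B^a_{3r_0}$ are disjoint and $\Gamma(2r_0)\geq4+2\max_a|\alpha_a|$. Let $0\leq\theta_a\leq1$ be smooth, equal to $1$ on $B^a_{r_0}$ and supported in $B^a_{2r_0}$. Define
\[
\vp_N:=1+\sum_a\theta_a\big(\vp_{N,a}(\cdot-y_a)-1\big),\qquad
\vp:=1+\sum_a\theta_a\big(\Gamma(|\cdot-y_a|)+\alpha_a-1\big).
\]
Then $1\leq\vp_N\leq C\vp$, $|\nabla\vp_N|\leq C\eps^{-1}\vp_N$, and $\vp_N\to\vp$ locally uniformly away from the centres. The function $\vp_N^{-1}(-\Delta+V_N)\vp_N$ vanishes on each $B^a_{r_0}$ and converges uniformly. So for a suitable constant $E_0$ the functions $U_N:=\vp_N^{-1}(-\Delta+V_N)\vp_N+E_0$ satisfy $1\leq U_N\leq C$ and have a uniform limit $U$. Setting
\[
h_N:=-\Delta+V_N+E_0,\qquad h:=H_\alpha+E_0,
\]
an integration by parts gives
\begin{equation}\label{eq:gsr}
h_N[u]=\int\vp_N^2\big(|\nabla v|^2+U_N|v|^2\big),\qquad u=\vp_Nv\in H^1(\R^d).
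\end{equation}
In particular $h_N\geq1$ and $h_N[|u|]\leq h_N[u]$. The shift by $E_0$ only changes phases, so from now on we include it both in \eqref{eq:nls} and in \eqref{eq:HN}.

The \emph{approximate charges} are $q_{N,a}(u):=\av_{B^a_\eps}v$. We also regard $q_{N,a}$ as the nonnegative $L^2$ function that represents this functional.

\begin{lem}[Approximate charges]\label{lem:osc}
For $u=\vp_Nv\in H^1(\R^d)$ and $\eps\leq r\leq r_0$,
\begin{equation}\label{eq:osc}
\av_{B^a_r}|v-q_{N,a}(u)|^2\leq C\,\Gamma(r)^{-1}h_N[u].
\end{equation}
Moreover $|q_{N,a}(u)|^2\leq Ch_N[u]$ and
\begin{equation}\label{eq:modulus}
q_{N,a}(|u|)\leq|q_{N,a}(u)|+C\,\Gamma(\eps)^{-1/2}h_N[u]^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $m(s)$ be the mean of $v$ on $\partial B^a_s$. For $\eps\leq s\leq r_0$ we have $-\vp_N'(s)\,|\partial B^a_s|=1$. By the Cauchy--Schwarz inequality,
\[
|m(r)-m(\eps)|^2\leq h_N[u]\int_\eps^r\frac{-\vp_N'(s)}{\vp_N(s)^2}\dd s\leq\frac{h_N[u]}{\vp_N(r)} .
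\]
The Poincar\'e and trace inequalities give
\[
\av_{B^a_r}|v-m(r)|^2\leq Cr^{2-d}\int_{B^a_r}|\nabla v|^2\leq Cr^{2-d}\,\Gamma(r)^{-2}h_N[u],
\]
and $r^{2-d}\leq C\Gamma(r)$. Using this bound at the radii $r$ and $\eps$ we get \eqref{eq:osc}. The other two claims follow by taking $r=r_0$ and $r=\eps$.
\end{proof}

\begin{lem}[One-body convergence]\label{lem:conv}
We have $h\geq1$, and $F(h_N)\to F(h)$ strongly for every bounded continuous $F$ on $[1,\infty)$. If $\xi_a\in L^2$ is defined by $q_a(u)=\scal{\xi_a}{h^{1/2}u}$, then $\xi_{N,a}:=h_N^{-1/2}q_{N,a}\to\xi_a$ in $L^2$.
\end{lem}

\begin{proof}
Consider the form $\int\vp^2(|\nabla v|^2+U|v|^2)$ on those $u=\vp v$, $v\in H^1$, for which it is finite. It is closed, since $\vp\geq1$. The space spanned by $C_c^\infty(\R^d\setminus\{y_1,\dots,y_n\})$ and the $n$ functions $\theta_a\vp$ is a core for $h$, because the deficiency indices of the Laplacian on the former space are $(n,n)$. Integrating by parts, we see that the operator of the form is defined on this core and agrees with $h$ there. Hence it is $h$. By the proof of Lemma \ref{lem:osc}, $\lim_{s\to0}m(s)$ exists and is continuous in the form norm. It equals $q_a(u)$ on the core, hence always, and \eqref{eq:osc} holds for $\vp,q_a,h$ and $0<r\leq r_0$.

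Suppose now that $u_N=\vp_Nv_N\rightharpoonup u=\vp v$ in $L^2$ and $h_N[u_N]\leq C$. Then $v_N\rightharpoonup v$ in $H^1$ and $\vp_N\nabla v_N\rightharpoonup\vp\nabla v$ in $L^2$, so $u\in\dom[\F]$. Using \eqref{eq:osc} at fixed $r$ and then letting $r\to0$, we find
\begin{equation}\label{eq:qweak}
q_{N,a}(u_N)\to q_a(u).
\end{equation}
Take $u_N=h_N^{-1}f$ and test this equation with $\vp_N\tilde v$, where $\vp\tilde v\in\dom[\F]$. By dominated convergence $\vp_N\tilde v\to\vp\tilde v$ and $\vp_N\nabla\tilde v\to\vp\nabla\tilde v$ in $L^2$, so every weak limit point of $u_N$ is $u=h^{-1}f$. Moreover $h_N[u_N]=\scal{u_N}f\to h[u]$, and by \eqref{eq:gsr} the convergence is strong. This proves strong resolvent convergence, and so the first claim.

Finally, if $f_N\rightharpoonup f$ in $L^2$, then \eqref{eq:qweak} applied to $h_N^{-1/2}f_N$ gives $\scal{\xi_{N,a}}{f_N}\to\scal{\xi_a}f$. As the weakly convergent sequence is arbitrary, $\xi_{N,a}\to\xi_a$ strongly.
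\end{proof}

For $s>0$ we set $q_a^s:=h^{1/2}e^{-sh}\xi_a\in\dom(h)$. Then
\begin{equation}\label{eq:qs}
\scal{q_a^s}u=q_a(e^{-sh}u),\qquad e^{-sh_N}q_{N,a}\to q_a^s\quad\text{in }L^2 .
\end{equation}
For $u\in\dom[\F]$, the number $\scal{q_a^s}u$ is bounded by $Ch[u]^{1/2}$ and tends to $q_a(u)$ as $s\to0$.

\begin{lem}[Uniqueness]\label{lem:uniq}
Two solutions of \eqref{eq:nls} on $[0,T]$ with the same datum coincide.
\end{lem}

\begin{proof}
Let $u_t$ be their difference and $p(t)\in\C^n$ its vector of charges. Let $f_a(t)$ be the difference of the two values of $\beta_a|q_a|^2q_a$, extended by zero outside $[0,T]$. Since the charges are bounded, $|f|\leq C|p|$ on $[0,T]$. Duhamel's formula reads
\[
\scal\chi{u_t}=-i\sum_a\int_0^t\overline{q_a(e^{i(t-\tau)h}\chi)}\,f_a(\tau)\dd\tau,\qquad\chi\in\dom[\F].
\]
Take $\chi=q_b^s$. The right side is defined for all $t\geq0$, and its transform $\int_0^\infty e^{izt}(\cdot)\dd t$ on the line $\operatorname{Im}z=\Lambda\geq1$ is $-(M_s(z)\hat f(z))_b$, where
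\[
M_s(z)_{ba}=\scal{\xi_b}{he^{-sh}(h-z)^{-1}\xi_a}.
\]
We have $|M_s(z)|\leq C(1+|z|)$ and $M_s\to M_0$ pointwise as $s\to0$. So we may pass to the limit in the sense of tempered distributions, and Plancherel's theorem gives
\[
\|e^{-\Lambda t}p\|_{L^2(0,T)}\leq C\sup_{\operatorname{Im}z=\Lambda}|M_0(z)|\ \|e^{-\Lambda t}p\|_{L^2(0,T)} .
\]
The definition of $\F_\alpha$ shows that $M_0(z)=\Xi(E_0-z)^{-1}$ for large negative $z$, hence for $\operatorname{Im}z>0$ by analyticity. On the line $\operatorname{Im}z=\Lambda$, with $\Lambda$ large, the off-diagonal entries of $\Xi$ are uniformly bounded and the diagonal ones have modulus at least $c\log\Lambda$. So the supremum tends to zero as $\Lambda\to\infty$. Therefore $p=0$, $f=0$ and $u=0$.
\end{proof}

\subsection{The two-body problem}\label{sec:two}

From now on $h_j$, with $j$ a particle label, denotes $h_N$ acting on $x_j$, and $W=W_N$. For $z\geq0$, the $T$-matrix is the operator on $L^2(\R^{2d})$
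\[
T(z):=W-W(h_1+h_2+W+z)^{-1}W .
\]
Completing the square, $T(z)[G]=\min_\eta\{W[G-\eta]+(h_1+h_2+z)[\eta]\}$. Let $\rho:=\vp_N(x)^2\vp_N(x')^2$, $G=\rho^{1/2}F$ and $\eta=\rho^{1/2}\omega$. Then
\begin{equation}\label{eq:var}
T(z)[G]=\min_\omega\int\rho\,\Big(W|F-\omega|^2+|\nabla\omega|^2+\big(U_N(x)+U_N(x')+z\big)|\omega|^2\Big).
\end{equation}
Thus $T(z)$ is nonnegative and nondecreasing in $z$, and
\begin{equation}\label{eq:concave}
T(z')\leq(z'/z)\,T(z)\qquad\text{for }z'\geq z>0 .
\end{equation}
We set
\[
\|G\|_*:=\|(h_1h_2)^{1/2}G\|,\qquad Q:=\sum_a\beta_a\,|q_{N,a}\otimes q_{N,a}\rangle\langle q_{N,a}\otimes q_{N,a}| .
\]
We will often tensorize one-body bounds: if $\|A_iu\|^2\leq c_ih_N[u]$ for two linear maps $A_1,A_2$ with values in Hilbert spaces, then $\|(A_1\otimes A_2)G\|^2\leq c_1c_2\|G\|_*^2$. For instance, $Q[G]\leq C\|G\|_*^2$.

\begin{pro}[Asymptotics of the $T$-matrix]\label{pro:T}
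Under the assumptions of either theorem, for every $K\geq1$,
\[
\sup_{0\leq z\leq KN}\big\|(h_1h_2)^{-1/2}\big(NT(z)-Q\big)(h_1h_2)^{-1/2}\big\|\longrightarrow0 .
\]
\end{pro}

\begin{proof}
Let $p_a:=\theta_a\vp_N$ and $P_a:=p_a\otimes p_a$, so that $q_{N,b}(p_a)=\delta_{ab}$ and $\|P_a\|_*\leq C$. We shall prove:
\begin{enumerate}[(a)]
\item $\limsup NT(KN)[\sum_ac_aP_a]\leq\sum_a\beta_a|c_a|^2$ for every $c\in\C^n$;
\item $\liminf NT(0)[P_a]\geq\beta_a$ for every $a$;
\item $NT(KN)[G]\leq o(1)\|G\|_*^2$, uniformly over all $G$ orthogonal to every $q_{N,a}\otimes q_{N,a}$.
\end{enumerate}
These suffice. Indeed, for $z_N\in[0,KN]$, any limit point of the matrix $N\scal{P_a}{T(z_N)P_b}$ is bounded above by $\operatorname{diag}(\beta_a)$ and has the same diagonal, so it equals $\operatorname{diag}(\beta_a)$. An arbitrary $G$ is the sum of $\sum_a\scal{q_{N,a}\otimes q_{N,a}}GP_a$ and a function as in (c). The cross terms are controlled by the Cauchy--Schwarz inequality for $T(z_N)$.

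\medskip
\emph{Part 1: $d=2$.} The terms of \eqref{eq:W2} have well separated supports, and so will our trial functions. We therefore work at one centre, with $X=(x-y_a,x'-y_a)$, $\kappa=\kappa_{N,a}$ and $\fb_N=\fb(\kappa w_a)$. From \eqref{eq:b}, $\fb_N\geq\min\{\kappa,1\}\,\fb(w_a)$, so that
\begin{equation}\label{eq:size}
N\min\{\kappa,1\}\,\eps^2\,\Gamma(\eps)^4\leq C .
\end{equation}
For $R\geq2$ let $\chi_R(X):=\min\{1,\log_+(R/|X|)/\log R\}$. It satisfies $|\nabla\chi_R|\leq(|X|\log R)^{-1}$.

(a) The minimizer $\omega_N$ for $\fb_N$ satisfies $0\leq\omega_N\leq1$ and $-\Delta\omega_N=\kappa w_a(1-\omega_N)$. Hence
\begin{equation}\label{eq:omega}
\omega_N\leq C\min\{\kappa,1\}\leq C\fb_N .
\end{equation}
By Hardy's inequality, $\|\nabla(\chi_R\omega_N)\|\leq(1+1/\log R)\|\nabla\omega_N\|$. We insert $\omega=c_a(\chi_R\omega_N)(X/\eps)$ in \eqref{eq:var} and use \eqref{eq:flat}. The contribution of this centre to $NT(KN)$ is at most $|c_a|^2$ times
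\[
(1+o(1))\Big(1+\frac1{\log R}\Big)^2N\eps^2\Gamma(\eps)^4\fb_N+CKR^4\,\Gamma(\eps)^4(N\eps^2\fb_N)^2 .
\]
The last term is $O(\Gamma(\eps)^{-4})$. Let $N\to\infty$ and then $R\to\infty$.

(b) By \eqref{eq:flux} and $\vp_N\geq1$ we have $X\cdot\nabla\rho\geq-\rho$ for $|X|<r_0$, so $\operatorname{div}(\rho X/|X|^2)\geq\rho/|X|^2$ there. The usual integration by parts, with a cutoff, yields the Hardy inequality
\[
\int_{|X|<r_0/2}\rho\,\frac{|\omega|^2}{|X|^2}\leq C\int\rho\,\big(|\nabla\omega|^2+|\omega|^2\big).
\]
Let $\omega$ be the minimizer for $T(0)[P_a]$ and $\omega'=\chi_R(X/\eps)\,\omega$. By this inequality, \eqref{eq:flat} and \eqref{eq:b},
\[
\Big(1+\frac C{\log R}\Big)^2T(0)[P_a]\geq\int_{|X|<R\eps}\rho\,\big(W|1-\omega'|^2+|\nabla\omega'|^2\big)\geq(1-o(1))\,\Gamma(\eps)^4\eps^2\fb_N .
\]
Multiply by $N$, let $N\to\infty$ and then $R\to\infty$.

(c) Let $B=B^a_{2\eps}$. We write $1\otimes1-q\otimes q=(1-q)\otimes1+q\otimes(1-q)$, where $q$ is the average over $B^a_\eps$, and tensorize Lemma \ref{lem:osc}. This gives the first of the bounds
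\[
\av_{B\times B}|F|^2\leq C\,\Gamma(\eps)^{-1}\|G\|_*^2,\qquad\int_{B\times B}\rho\,|\nabla F|^2\leq C\eps^2\Gamma(\eps)^2\|G\|_*^2 .
\]
The second follows by tensorizing \eqref{eq:gsr} with $\int_B|u|^2\leq C\eps^2\Gamma(\eps)^2h_N[u]$. In \eqref{eq:var} take $\omega=0$ if $\kappa\leq1$, and $\omega=\chi_2(X/\eps)F$ if $\kappa>1$. In the second case $N\leq C\eps^{-2}$, by \eqref{eq:size}. In both cases the contribution to $NT(KN)[G]$ is at most
\[
C_KN\min\{\kappa,1\}\int_{B\times B}\rho\,\big(\eps^{-2}|F|^2+|\nabla F|^2\big)\leq C_K\,\Gamma(\eps)^{-1}\|G\|_*^2 .
\]

\medskip
\emph{Part 2: $d=3$.} By \eqref{eq:beta3}, $N\fa_N\leq C\eps$. The scattering solution $f$ is radially nondecreasing, and $0\leq1-f\leq\fa_N/|x|$ \cite[Appendix C]{LSSY}. Set
\[
\ell:=\max\{R_N,\eps N^{-1/2}\},\qquad\vartheta:=(1-f/f(\ell))_+ .
\]
Then $f(\ell)\to1$, the function $\vartheta$ is supported in $\{|x|\leq\ell\}$, and $\vartheta\leq\fa_N/|x|$. Let $m:=2|\nabla\vartheta|^2+w_N(1-\vartheta)^2+(2\|U_N\|_\infty+KN)\vartheta^2$. Integrating the equation for $f$ against $f$ on $\{|x|<\ell\}$,
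\[
\int m\leq\frac{8\pi\fa_N}{f(\ell)}+CKN\fa_N^2\ell=(1+o(1))\,8\pi\fa_N .
\]
The choice $\omega=\vartheta(x-x')F$ in \eqref{eq:var} gives
\[
T(KN)[G]^{1/2}\leq\Big(\int m(x-x')|G|^2\Big)^{1/2}+\Big(\int\rho\,\vartheta(x-x')^2|\nabla F|^2\Big)^{1/2}.
\]
In the last integral we apply Hardy's inequality in the variable that is not differentiated, together with $\|\nabla u\|^2\leq C\eps^{-2}h_N[u]$. This bounds it by $C\fa_N^2\eps^{-2}\|G\|_*^2\leq CN^{-2}\|G\|_*^2$. Hence
\begin{equation}\label{eq:upper3}
\big(NT(KN)[G]\big)^{1/2}\leq(1+o(1))\big(8\pi N\fa_N\,D(G)\big)^{1/2}+o(1)\|G\|_*,
\end{equation}
where $D(G):=\sup_{|y|\leq\eps}\int|G(x,x+y)|^2\dd x$.

(a) This follows from \eqref{eq:upper3} and \eqref{eq:beta3}, because $D(\sum_ac_aP_a)\leq\sum_a|c_a|^2\int p_a^4$ and $\int p_a^4=\int_{|x|<1}\vp_{N,a}^4+O(1)$.

(c) Let $\Pi u:=\sum_aq_{N,a}(u)p_a$ and $\Pi':=1-\Pi$. The function $\Pi'u=\vp_Nv$ has zero approximate charges, so \eqref{eq:osc} gives $\int_{B^a_r}|v|^2\leq Cr^4h_N[u]$ for $\eps\leq r\leq r_0$. Also $|\nabla\vp_N|\leq C(|x-y_a|+\eps)^{-2}$ near $y_a$, by \eqref{eq:flux}. Summing over dyadic shells,
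\[
\|\Pi'u\|_{H^1}^2\leq C\log\tfrac1\eps\ h_N[u].
\]
Now expand $G=(\Pi+\Pi')\otimes(\Pi+\Pi')G$. The term $(\Pi\otimes\Pi)G$ contains only products $p_a\otimes p_b$ with $a\ne b$, on which $D$ vanishes. For the mixed terms we use $p_a\leq C|x-y_a|^{-1}$ and Hardy's inequality. For $(\Pi'\otimes\Pi')G$ we use the trace inequality $D(\cdot)\leq C\|\cdot\|^2_{H^1\otimes H^1}$, which holds because $(1+|p|^2)^{-1}\in L^2(\R^3)$. Altogether $D(G)\leq C\log^2\frac1\eps\,\|G\|_*^2$. Since $N\fa_N\leq C\eps$, \eqref{eq:upper3} gives (c).

(b) We use Dyson's lemma \cite[Lemma 2.5]{LSSY}: for $r\geq2R_N$ and any $H^1$ function $g$,
\[
\int_{|y|<r}|\nabla g|^2+\tfrac12w_N|g|^2\geq4\pi\fa_N\av_{r/2<|y|<r}|g|^2 .
\]
Fix $M>1>\delta>0$. Let $\eta=\rho^{1/2}\omega$ be the minimizer for $T(0)[P_a]$. It is symmetric, and $(h_1+h_2)[\eta]\leq C/N$ by (a). For $|x-x'|<\delta\eps$ we have $\rho\geq e^{-C\delta}\vp_N(x)^4$. Dyson's lemma with $r=\delta\eps$, applied in each of the two variables, yields
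\begin{equation}\label{eq:dyson}
NT(0)[P_a]\geq e^{-C\delta}\,8\pi N\fa_N\int_{B^a_{M\eps}}\vp_N(x)^4\av_{\delta\eps/2<|y|<\delta\eps}|1-\omega(x,x+y)|^2\dd x .
\end{equation}
If $1-\omega$ is replaced with $1$, the right side is at least $e^{-C\delta}(\beta_a-C/M-o(1))$. If it is replaced with $\omega$, the right side is at most $C_\delta\eps^{-2}\|(\chi\otimes\chi)\eta\|^2$, where $\chi$ is the indicator function of $B^a_{2M\eps}$. It is enough to show that this quantity tends to zero, and then to let $M\to\infty$ and $\delta\to0$.

By \eqref{eq:osc}, for $\eps\leq r\leq r_0$,
\[
\|\chi u\|^2\leq C_M\,\eps\big(|q_{N,a}(u)|^2+\eps h_N[u]\big)\leq C_M\,\eps\big(r^{-1}\|u\|^2+r\,h_N[u]\big).
\]
Choosing $r=\sqrt s$ we get $\|\chi e^{-sh_N}\chi\|=\|\chi e^{-sh_N/2}\|^2\leq C_M\eps s^{-1/2}$ for $\eps^2\leq s\leq r_0^2$. This norm is at most $1$ for smaller $s$, and at most $C_M\eps e^{-s}$ for larger $s$. Hence
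\[
\|(\chi\otimes\chi)(h_1+h_2)^{-1/2}\|^2\leq\int_0^\infty\|\chi e^{-sh_N}\chi\|^2\dd s\leq C_M\,\eps^2\log\tfrac1\eps .
\]
Therefore $\eps^{-2}\|(\chi\otimes\chi)\eta\|^2\leq C_MN^{-1}\log\frac1\eps\to0$.
\end{proof}

\subsection{Pointwise bounds on the many-body wave function}\label{sec:dom}

Write $H^0=\sum_jh_j$ and $H=H^0+\sum_{i<j}W_{ij}=H_N+NE_0$. For a set $J$ of labels let $h_J:=\prod_{j\in J}h_j$. Since $W\geq0$, Trotter's formula gives the pointwise inequalities
\begin{equation}\label{eq:trotter}
|e^{-sH}X|\leq e^{-s(H^0+W_{ij})}|X|\leq e^{-sH^0}|X|,\qquad s>0,\quad X\in L^2(\R^{dN}).
\end{equation}
By integration in $s$, they also hold for the resolvents at negative energies. With $H':=H^0-h_i-h_j$, the resolvent identity gives
\begin{equation}\label{eq:WT}
W_{ij}(H^0+W_{ij}+z)^{-1}=T_{ij}(z+H')\,(H^0+z)^{-1},\qquad z>0 .
\end{equation}
Here $T_{ij}(z+H')$ is defined by the spectral theorem for $H'$, which acts on the other variables. We shall also use that, for symmetric $X$,
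\begin{equation}\label{eq:sym}
h_J[X]\leq\frac{(H^0)^{|J|}[X]}{N(N-1)\cdots(N-|J|+1)} .
\end{equation}

\begin{pro}[Domination]\label{pro:dom}
Let $\Psi$ be symmetric and normalized, with $\Psi=\one(H\leq KN)\Psi$. There are functions $\Phi$ and $Z_{ij}$ such that, pointwise,
\[
|\Psi|\leq\Phi,\qquad NW_{ij}|\Psi|\leq Z_{ij}.
\]
For every fixed $J$ they satisfy $\|h_J^{1/2}\Phi\|\leq C$ and, if $i,j\notin J$,
\begin{equation}\label{eq:Z}
\|(h_ih_j)^{-1/2}h_J^{1/2}Z_{ij}\|\leq C,\qquad\|(h_ih_j)^{-1/2}h_J^{1/2}(Z_{ij}-Q_{ij}\Phi)\|=o(1).
\end{equation}
The bounds depend on $K$ and $|J|$, but are uniform in $\Psi$.
\end{pro}

\begin{proof}
Let $\Psi':=(1+H/N)e^{H/N}\Psi$, whose norm is at most $(1+K)e^K$. Define
\[
X:=e^{-H^0/N}|\Psi'|,\qquad\Phi:=N(H^0+N)^{-1}X,\qquad Z_{ij}:=N^2W_{ij}(H^0+W_{ij}+N)^{-1}X .
\]
Since $\Psi=N(H+N)^{-1}e^{-H/N}\Psi'$, the pointwise bounds follow from \eqref{eq:trotter}. The function $|\Psi'|$ is symmetric, so \eqref{eq:sym} and the factor $e^{-H^0/N}$ give
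\begin{equation}\label{eq:Phi}
\|h_J^{1/2}(1+H^0/N)^2\Phi\|\leq C\qquad\text{for every fixed }J .
\end{equation}
By \eqref{eq:WT}, $Z_{ij}=NT_{ij}(N+H')\Phi$. Let $\delta_N(z)$ be the norm in Proposition \ref{pro:T}. It tends to zero uniformly for bounded $z/N$, and $\delta_N(z)\leq Cz/N$ for $z\geq N$, by \eqref{eq:concave}. Hence $\sup_{z\geq N}(N/z)^2\delta_N(z)\to0$. Since $h_J$ commutes with $T_{ij}(N+H')$, the second norm in \eqref{eq:Z} is at most
\[
o(1)\,\|(h_ih_jh_J)^{1/2}(1+H'/N)^2\Phi\|,
\]
which is $o(1)$ by \eqref{eq:Phi}. The first bound in \eqref{eq:Z} then follows from $0\leq Q\leq Ch_1h_2$.
\end{proof}

The same tools settle the question of factorized data.

\begin{proof}[Proof of Proposition \ref{pro:product}]
Only the second condition in \eqref{eq:data} needs a proof. Let $\Psi=u_N^{\otimes N}$, $z=KN$ and $Y=(H^0+z)^{-1}|\Psi|$. By the resolvent identity, \eqref{eq:trotter} and \eqref{eq:WT},
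\[
\big((H^0+z)^{-1}-(H+z)^{-1}\big)[\Psi]\leq N^2\,T_{12}(z+H')[Y].
\]
By \eqref{eq:concave} and Proposition \ref{pro:T}, $T_{12}(z+H')\leq C(Nz)^{-1}(z+H')h_1h_2$ for large $N$, with $C$ independent of $K$. So the right side is at most $CNz^{-2}h_N[|u_N|]^2$. As $H^0[\Psi]\leq CN$, we obtain
\[
\tfrac12\|\one(H>z)\Psi\|^2\leq\tfrac H{H+z}[\Psi]\leq\tfrac{H^0}{H^0+z}[\Psi]+\tfrac{CN}z\leq\tfrac CK .
\]
For the last claim, normalize $h_N^{-1/2}h^{1/2}\psi_0$ and use Lemma \ref{lem:conv}.
\end{proof}

\subsection{The limit hierarchy}\label{sec:limit}

In this section the initial states satisfy $\Psi_N=\one(H\leq KN)\Psi_N$ for a fixed $K$. Proposition \ref{pro:dom} then applies to $\Psi=e^{-itH}\Psi_N$, uniformly in $t$. For $A,B\in L^2(\R^{dk})$ and $j\leq k$ define
\begin{gather*}
\Theta_A:=\int\overline A\,\Psi\dd x_1\cdots\mathrm dx_k,\qquad\gamma(A,B):=\scal A{\gamma^{(k)}_{N,t}B}=\scal{\Theta_B}{\Theta_A},\\
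\mathcal C_j(A,B):=\scal{A\otimes\Theta_B}{W_{j,k+1}\Psi}.
\end{gather*}
Let $H^{(k)}:=\sum_{j\leq k}h_j+\sum_{i<j\leq k}W_{ij}$. For $A,B\in H^2(\R^{dk})$ the BBGKY hierarchy reads
\begin{equation}\label{eq:bbgky}
i\frac{\mathrm d}{\mathrm dt}\gamma(A,B)=\gamma(H^{(k)}A,B)-\gamma(A,H^{(k)}B)+(N-k)\sum_{j\leq k}\Big(\mathcal C_j(A,B)-\overline{\mathcal C_j(B,A)}\Big).
\end{equation}
For $I\subset\{1,\dots,k\}$ we set
\[
\NN_I(A):=\big\|h_I\,(h_1\cdots h_k)^{-1/2}|A|\,\big\|,\qquad\NN(A):=\NN_\emptyset(A)\leq\|A\| .
\]

\begin{lem}[Bounds on the terms of the hierarchy]\label{lem:terms}
For fixed $k$ and distinct $i,j\leq k$,
\[
\|\Theta_A\|\leq C\NN(A),\qquad N\|\Theta_{W_{ij}A}\|\leq C\NN_{\{i,j\}}(A).
\]
Moreover, for every $j\leq k$, $N|\mathcal C_j(A,B)|\leq C\NN_{\{j\}}(A)\,\NN(B)$.
\end{lem}

\begin{proof}
We have $|\Theta_A|\leq\Theta_A':=\int|A|\,\Phi$ and $N|\Theta_{W_{ij}A}|\leq\int|A|\,Z_{ij}$, with integrals over $x_1,\dots,x_k$. The first two bounds follow from Proposition \ref{pro:dom} by duality, and so does $\|h_{k+1}^{1/2}\Theta'_B\|\leq C\NN(B)$. For the last one, $N|\mathcal C_j(A,B)|\leq\scal{|A|\otimes\Theta_B'}{Z_{j,k+1}}$, and we use \eqref{eq:Z} with $J=\{1,\dots,k\}\setminus\{j\}$.
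\end{proof}

To $g\in\dom(h)$ we associate $g_N:=h_N^{-1}hg$. By Lemma \ref{lem:conv}, $g_N\to g$ and $h_N^{1/2}g_N\to h^{1/2}g$ in $L^2$, and $q_{N,a}(g_N)\to q_a(g)$. A \emph{test product} is a function $A=g_1\otimes\dots\otimes g_k$ with $g_i\in\dom(h)$, and we write $A_N:=g_{1,N}\otimes\dots\otimes g_{k,N}$. All the quantities $\NN_I(A_N)$ and $\|h_jA_N\|$ are bounded.

By \eqref{eq:bbgky} and Lemma \ref{lem:terms}, the functions $t\mapsto\gamma(A_N,B_N)$ are uniformly Lipschitz for test products $A,B$. So along a subsequence, to which we restrict, $\gamma^{(k)}_{N,t}$ converges in the weak operator topology for every $k$, locally uniformly in $t$. The weak quantum de Finetti theorem \cite[Theorem 2.2]{LNR} states that such limits of bosonic density matrices have the form $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\dd\mu_t(u)$, for a unique phase invariant Borel probability measure $\mu_t$ on the closed unit ball of $L^2(\R^d)$.

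\begin{lem}[Support of the limit measure]\label{lem:support}
For every $t$ we have $\int h[u]\dd\mu_t\leq K$, and $|q_a(u)|^2\leq K\|\xi_a\|^2$ for $\mu_t$-a.e.\ $u$.
\end{lem}

\begin{proof}
Since $H^0\leq H$, we have $\Tr h_Ne^{-sh_N}\gamma^{(1)}_{N,t}\leq K$. The first claim follows from Lemma \ref{lem:conv} and Fatou's lemma, letting $N\to\infty$ and then $s\to0$.

For the second, fix $k$ and let $\tau=k/(2KN)$. By \eqref{eq:trotter}, $|\Psi|\leq\Phi_k:=e^{-\tau H^0}|e^{\tau H}\Psi|$. By \eqref{eq:sym},
\[
(h_1\cdots h_k)[\Phi_k]\leq(1+o(1))\,e^k\sup_{x\geq0}x^ke^{-kx/K}=(1+o(1))K^k .
\]
The function $A=(e^{-sh_N}q_{N,a})^{\otimes k}$ is nonnegative, so $\NN(A)\leq\|\xi_{N,a}\|^k$ and $\|\Theta_A\|^2\leq(1+o(1))K^k\|\xi_{N,a}\|^{2k}$. By \eqref{eq:qs}, $\int|\scal{q_a^s}u|^{2k}\dd\mu_t\leq(K\|\xi_a\|^2)^k$. Let $k\to\infty$, and then $s\to0$ along a sequence.
\end{proof}

The next lemma is where the potential $W$ is replaced with the $T$-matrix. We do not know that $\Psi$ has the right correlations at any given time, and the statement holds after averaging in $t$.

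\begin{lem}[Renormalization of the interaction]\label{lem:ren}
Let $k\geq2$ and let $A=g_1\otimes\dots\otimes g_k$ and $B$ be test products. In the sense of distributions in $t$,
\[
N\gamma(W_{12}A_N,B_N)\longrightarrow\sum_a\beta_a\,\overline{q_a(g_1)q_a(g_2)}\int q_a(u)^2\prod_{i\geq3}\scal{g_i}u\ \scal{u^{\otimes k}}B\dd\mu_t .
\]
\end{lem}

\begin{proof}
By antilinearity we may assume $hg_1\geq0$ and $hg_2\geq0$. Write $A_N=G\otimes A'_N$ with $G=g_{1,N}\otimes g_{2,N}\geq0$. For a fixed $\Lambda\geq1$ define
\[
\eta:=N(h_1+h_2+W+\Lambda)^{-1}WG\geq0,\qquad\nu:=(h_1+h_2+\Lambda)\eta=NT(\Lambda)G .
\]
Also $\nu\geq0$, because $\nu=NW(h_1+h_2+W+\Lambda)^{-1}(h_1+h_2+\Lambda)G$ and $(h_1+h_2+\Lambda)G\geq0$. By Proposition \ref{pro:T} and Lemma \ref{lem:conv},
\begin{equation}\label{eq:zeta}
\zeta_N:=(h_1h_2)^{-1/2}\nu\longrightarrow\zeta:=\sum_a\beta_a\,q_a(g_1)q_a(g_2)\ \xi_a\otimes\xi_a\quad\text{in }L^2,
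\end{equation}
and the limit does not depend on $\Lambda$. As $\eta\geq0$, we have $\NN(\eta)\leq\NN_{\{j\}}(\eta)\leq\|h_j(h_j+\Lambda)^{-1}\zeta_N\|$ for $j=1,2$. Therefore
\begin{equation}\label{eq:small}
\lim_{\Lambda\to\infty}\limsup_{N\to\infty}\ \delta_{N,\Lambda}=0,\qquad\text{where }\delta_{N,\Lambda}:=\NN_{\{1\}}(\eta)+\NN_{\{2\}}(\eta).
\end{equation}

We apply \eqref{eq:bbgky} to $\widetilde A:=\eta\otimes A_N'$ and $B_N$. Since $(h_1+h_2+W)\eta=NWG-\Lambda\eta$, this gives
\begin{equation}\label{eq:normal}
N\gamma(W_{12}A_N,B_N)=\Lambda\gamma(\widetilde A,B_N)+i\frac{\mathrm d}{\mathrm dt}\gamma(\widetilde A,B_N)+\mathcal E,
\end{equation}
where
\begin{multline*}
\mathcal E=\gamma(\widetilde A,H^{(k)}B_N)-\sum_{3\leq j\leq k}\gamma(h_j\widetilde A,B_N)-\sum_{\substack{i<j\leq k\\(i,j)\ne(1,2)}}\gamma(W_{ij}\widetilde A,B_N)\\
-(N-k)\sum_{j\leq k}\Big(\mathcal C_j(\widetilde A,B_N)-\overline{\mathcal C_j(B_N,\widetilde A)}\Big).
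\end{multline*}
We have $\NN_I(\widetilde A)\leq C\delta_{N,\Lambda}$ whenever $I$ does not contain both $1$ and $2$, and $\NN(h_j\widetilde A)\leq C\delta_{N,\Lambda}$ for $j\geq3$. So Lemma \ref{lem:terms} gives $|\mathcal E|+|\gamma(\widetilde A,B_N)|\leq C\delta_{N,\Lambda}$, with $C$ independent of $t$ and $\Lambda$. By \eqref{eq:small}, the last two terms in \eqref{eq:normal} vanish as distributions when $N\to\infty$ and then $\Lambda\to\infty$.

The remaining term is
\[
\Lambda\gamma(\widetilde A,B_N)=\int_0^\infty\Lambda e^{-\Lambda s}\,\gamma(\nu_s\otimes A_N',B_N)\dd s,\qquad\nu_s:=e^{-s(h_1+h_2)}\nu .
\]
As $\nu_s\geq0$, we have $\NN(\nu_s)\leq\|\zeta_N\|$, so $\gamma(\nu_s\otimes A_N',B_N)$ is bounded uniformly in $s$, $t$ and $N$. For $s>0$, \eqref{eq:zeta} and Lemma \ref{lem:conv} give $\nu_s\to\sum_a\beta_aq_a(g_1)q_a(g_2)\,q_a^s\otimes q_a^s$ in $L^2$. By dominated convergence, $\Lambda\gamma(\widetilde A,B_N)$ tends to the expression in the statement with $q_a(u)^2$ replaced by
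\[
\int_0^\infty\Lambda e^{-\Lambda s}\scal{q_a^s}u^2\dd s .
\]
This is bounded by $Ch[u]$ and tends to $q_a(u)^2$ as $\Lambda\to\infty$. We conclude by Lemma \ref{lem:support}.
\end{proof}

\begin{pro}[Limit of the collision term]\label{pro:coll}
Let $A=g_1\otimes\dots\otimes g_k$ and $B$ be test products, and let $j\leq k$. In the sense of distributions in $t$,
\[
N\mathcal C_j(A_N,B_N)\longrightarrow\sum_a\beta_a\,\overline{q_a(g_j)}\int|q_a(u)|^2q_a(u)\prod_{i\ne j}\scal{g_i}u\ \scal{u^{\otimes k}}B\dd\mu_t .
\]
\end{pro}

\begin{proof}
Fix $s>0$. The functions $e_a:=\theta_a\vp$ and $f_a:=q_a^s$ belong to $\dom(h)$, and $q_b(e_a)=\delta_{ab}$. In the variable $x_{k+1}$ we decompose
\[
\Theta_{B_N}=\sum_ae_{a,N}\otimes\Theta_{B_N\otimes f_{a,N}}+\Theta^{\rm r}.
\]
Accordingly,
\begin{equation}\label{eq:split}
N\mathcal C_j(A_N,B_N)=\sum_aN\gamma\big(W_{j,k+1}(A_N\otimes e_{a,N}),B_N\otimes f_{a,N}\big)+N\scal{A_N\otimes\Theta^{\rm r}}{W_{j,k+1}\Psi}.
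\end{equation}
By Lemma \ref{lem:ren} and symmetry, the sum converges to the claimed limit with $|q_a(u)|^2q_a(u)$ replaced by $q_a(u)^2\scal u{q_a^s}$. By Lemma \ref{lem:support}, the difference between the two limits vanishes as $s\to0$.

It remains to estimate the last term in \eqref{eq:split}. Since $h_{k+1}[\Psi]\leq K$, both $h_{k+1}[\Theta_{B_N}]$ and $h_{k+1}[\Theta^{\rm r}]$ are bounded. Let $q_{N,b}$ act on $x_{k+1}$. As $q_{N,b}(e_{a,N})\to\delta_{ab}$,
\[
\|q_{N,b}(\Theta^{\rm r})\|\leq C\|h_N^{-1/2}(q_{N,b}-f_{b,N})\|+o(1)=C\|(1-e^{-sh})\xi_b\|+o(1).
\]
By \eqref{eq:modulus}, the same bound holds for $q_{N,b}(|\Theta^{\rm r}|)$. Using Proposition \ref{pro:dom} with $J=\emptyset$, the modulus of the last term in \eqref{eq:split} is at most
\[
\scal{|A_N|\otimes|\Theta^{\rm r}|}{Z_{j,k+1}}=\scal{|A_N|\otimes|\Theta^{\rm r}|}{Q_{j,k+1}\Phi}+o(1)\leq C\sum_b\|(1-e^{-sh})\xi_b\|+o(1).
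\]
This holds uniformly in $t$, with $C$ independent of $s$. Let $N\to\infty$ and then $s\to0$.
\end{proof}

\subsection{Propagation of condensation}\label{sec:end}

We use the superposition principle of Ambrosio and Trevisan \cite[Theorem 7.1]{AmT}. Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous family of Borel probability measures on $\R^\infty$, and let $c$ be a Borel vector field whose components are integrable with respect to $\mathrm d\mu_t\dd t$. Suppose that
\begin{equation}\label{eq:liouville}
\frac{\mathrm d}{\mathrm dt}\int P\dd\mu_t=\int c\cdot\nabla P\dd\mu_t
\end{equation}
in the sense of distributions, for all smooth functions $P$ of finitely many coordinates that are bounded together with their gradient. Then there is a probability measure on $C([0,T];\R^\infty)$, with time marginals $\mu_t$, concentrated on curves whose components are absolutely continuous and solve $\dot u=c(u)$ almost everywhere.

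\begin{proof}[Proof of Theorems \ref{teo:2d} and \ref{teo:3d}]
By complex conjugation it is enough to consider $t\in[0,T]$. Let $(\Psi_N)$ be a condensate in $\psi_0$; one exists by Proposition \ref{pro:product}. Fix $\delta\in(0,\frac14)$. By \eqref{eq:data} there is $K$ such that the normalization $\Psi_N^K$ of $\one(H\leq KN)\Psi_N$ satisfies $\|\Psi_N-\Psi^K_N\|\leq\delta$ for large $N$. At all times, the reduced density matrices of the two evolved states differ by at most $2\delta$ in trace norm. Starting from an arbitrary subsequence, we apply Sect.~\ref{sec:limit} to $\Psi_N^K$ and obtain measures $\mu_t$.

Choose an orthonormal basis $(g_m)$ of $L^2$, contained in $\dom(h)$, whose span is dense in $\dom[\F]$. The coordinates $\scal{g_m}u$ identify the unit ball of $L^2$, with its weak topology, with a compact subset of $\C^\infty\simeq\R^\infty$. For $u\in\dom[\F]$ in this ball set
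\[
c_m(u):=-i\Big(\scal{hg_m}u+\sum_a\beta_a\,\overline{q_a(g_m)}\,|q_a(u)|^2q_a(u)\Big),
\]
and set $c_m=0$ elsewhere. By Lemma \ref{lem:support}, each $c_m$ is bounded $\mu_t$-a.e., uniformly in $t$.

We pass to the limit in \eqref{eq:bbgky} for test products. The terms containing $W_{ij}$ with $i,j\leq k$ are $O(1/N)$, by Lemma \ref{lem:terms}, and the collision terms are given by Proposition \ref{pro:coll}. The result is \eqref{eq:liouville} for $P(u)=\scal A{u^{\otimes k}}\scal{u^{\otimes k}}B$. For monomials with different degrees in $u$ and $\overline u$, both sides of \eqref{eq:liouville} vanish by phase invariance. Polynomials are $C^1$-dense on compact sets, so \eqref{eq:liouville} holds in general. The family $\mu_t$ is weakly continuous because its moments are continuous.

Let $\mathbb P$ be the measure given by the superposition principle. By Lemma \ref{lem:support} and Fubini's theorem, $\mathbb P$-a.e.\ curve stays in the unit ball, belongs to $L^2(0,T;\dom[\F])$ and has essentially bounded charges. By density it satisfies \eqref{eq:nls} for all $\chi\in\dom[\F]$. Its time derivative is then in $L^2(0,T;\dom[\F]^*)$. Hence the curve is continuous in $L^2$, and pairing the equation with the curve itself shows that its norm is constant. So $\mathbb P$ is concentrated on solutions.

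By \eqref{eq:data}, $\int|\scal{\psi_0}u|^{2k}\dd\mu_0\geq1-2\delta$ for every $k$. Letting $k\to\infty$,
\[
\mu_0\big(\{e^{i\theta}\psi_0:\theta\in\R\}\big)\geq1-2\delta>0 .
\]
In particular, by phase invariance of \eqref{eq:nls}, there is a solution $\psi_t$ on $[0,T]$ with datum $\psi_0$. By Lemma \ref{lem:uniq}, the only solution starting at $e^{i\theta}\psi_0$ is $e^{i\theta}\psi_t$. Therefore
\[
\mu_t\big(\{e^{i\theta}\psi_t:\theta\in\R\}\big)\geq1-2\delta,\qquad t\in[0,T].
\]
Lemma \ref{lem:support} now gives $h[\psi_t]\leq2K$. Since $T$ is arbitrary, the solution is global and bounded in $\dom[\F]$.

The set $\{\psi_t:t\in[0,T]\}$ is compact in $L^2$, and the density matrices of the truncated states converge weakly, uniformly on $[0,T]$. Returning to $\Psi_N$, we get along the extracted subsequence
\[
\liminf_{N\to\infty}\ \inf_{t\in[0,T]}\scal{\psi_t}{\gamma^{(1)}_{N,t}\psi_t}\geq1-4\delta .
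\]
The initial subsequence and $\delta$ were arbitrary, so the infimum tends to $1$ along the full sequence. Finally, \eqref{eq:main} follows from the standard inequality
\[
\Tr\Big|\gamma^{(k)}_{N,t}-|\psi_t\rangle\langle\psi_t|^{\otimes k}\Big|\leq C\sqrt{k\big(1-\scal{\psi_t}{\gamma^{(1)}_{N,t}\psi_t}\big)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $L_N=N\eps^2\Gamma(\eps)^4$. The interaction has the form \eqref{eq:W2} with $\kappa_N=\beta_0/L_N$, so we must compute the limit of $L_N\fb(\beta_0w/L_N)$. The function $\kappa\mapsto\fb(\kappa w)$ is concave, hence continuous on $(0,\infty)$, and it is bounded by the capacity of the unit ball. The Euler--Lagrange equation gives $\fb(\kappa w)=\kappa\int w(1-\omega)$, where the minimizer satisfies $0<\omega\leq C\kappa$, as in \eqref{eq:omega}. Hence $0<\fb(\kappa w)<\kappa$, and $\fb(\kappa w)/\kappa\to1$ as $\kappa\to0$. The three cases follow.
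\end{proof}

\end{document}
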